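\documentclass[runningheads,oribibl,11pt]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\title{Polylogarithmic Approximation for Generalized \\
  Minimum Manhattan Networks by Binary Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Manhattan Networks by Binary Rounding}
\institute{}

\newcommand{\Nopt}{N_{\mathrm{opt}}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newenvironment{pf}{\begin{proof}}{\qed\end{proof}}
\newtheorem{observation}{Observation}

\begin{document}

\maketitle

\begin{abstract}
  An instance of the \emph{generalized minimum Manhattan network
  problem} (GMMN) consists of $n$ pairs of points in $\R^d$. A solution
  is a network of axis-parallel segments that contains a shortest
  rectilinear path for each pair, and its length is to be minimized.
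  Das, Fleszar, Kobourov, Spoerhase, Veeramoni, and Wolff proved that,
  for fixed $d$, GMMN has an $O(\log^{d+1} n)$-approximation.

  We give a short and self-contained proof of their theorem. After
  stretching the instance onto a grid, we route every pair on its own,
  by rounding its two points towards each other one bit at a time. A
  single packing argument yields the ratio $O(\log^d n)$. One more
  paragraph shows that the same algorithm has ratio $O(\log^{d-1} n)$
  for every fixed $d\ge2$. This saves two logarithmic factors for
  $d\ge3$ and recovers the known ratio $O(\log n)$ in the plane.
\end{abstract}

\section{Introduction}

A \emph{network} is a finite union $X$ of axis-parallel segments
in~$\R^d$. We write $\|X\|$ for its length, counting overlaps once. A
path of axis-parallel segments is a \emph{Manhattan path}, or
\emph{M-path}, if its length is the $L_1$-distance of its endpoints or,
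equivalently, if it is monotone in every coordinate.

The input to the \emph{generalized minimum Manhattan network problem}
(GMMN) is a set~$R$ of $n$ pairs of distinct points, called
\emph{terminals}. The task is to find a shortest network that contains
an M-path for each pair in~$R$. We denote an optimum network by $\Nopt$
and its length by~$\opt$. Two special cases are well studied. In the
\emph{minimum Manhattan network problem} (MMN), any two terminals form a
pair. In the \emph{rectilinear Steiner arborescence problem} (RSA), each
pair contains the origin. The dimension~$d$ is fixed throughout.

\paragraph{Previous Work.}

The study of MMN goes back to Gudmundsson et al.~\cite{gln}. In the
plane, the problem is NP-hard~\cite{cgs} and can be approximated within
a factor of~2, as shown by Chepoi et al.~\cite{cnv}, who also proposed
GMMN. For MMN in higher dimensions, the first general bound was
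$O(n^\eps)$~\cite{dgkksw}.

Das et al.~\cite{dfksvw} obtained the ratio $O(\log^{d+1}n)$ for GMMN.
Their proof has three layers. First, $d$ nested recursions split the
instance at medians until the bounding boxes of the pairs share a point.
Second, projecting an optimum onto all coordinate subspaces reduces such
an instance to RSA. Third, RSA is approximated by extending an algorithm
of Rao et al.~\cite{rshs}, which repeatedly shortcuts a tour around an
approximate Steiner tree. We are not aware of another proof, or of a
better ratio, for $d\ge3$.

More is known in the plane. With a separate algorithm, based on stabbing
rectangles and on a PTAS for RSA, Das et al.\ achieved the ratio
$(6+\eps)\log n$. Khan et al.~\cite{ksw} lowered the leading constant.
Funke and Seybold~\cite{fs} gave an algorithm whose ratio is linear in
the \emph{scale diversity} of the instance, which also implies the bound
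$O(\log n)$; see the account of Masumura et al.~\cite{moy}.

\paragraph{Our Contribution.}

We prove the main theorem of Das et al., with $O(\log^d n)$ in place of
$O(\log^{d+1}n)$, by a direct argument; see Section~\ref{sec:polylog}.
The proof needs none of the three layers above and invokes no outside
result. The algorithm rounds coordinates to multiples of $1,2,4,\dots$,
and the analysis counts the grid points that it visits. In
Section~\ref{sec:improved}, we sharpen the bound to $O(\log^{d-1}n)$
without changing the algorithm. Our hidden constants are $2^{O(d)}$ and
are not optimized. In particular, we do not match the leading constants
known for the plane. The appendix gives the running time and shows that
the exponent $d-1$ is tight for this algorithm.

Several ideas are borrowed. Charging a solution to local pieces of an
optimum, one scale at a time, is familiar from online Steiner
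trees~\cite{iw,aa} and from estimating spanning trees by counting
occupied grid cells~\cite{indyk}. For GMMN, scales were used by Funke
and Seybold~\cite{fs}. Passing to a grid of polynomial size is standard
in geometric approximation~\cite{arora,ksw}. Our multiples of powers of
two take the place of the medians of Das et al., and
Section~\ref{sec:improved} is related to their stabbing argument. What
we add is the routing rule and its analysis with a separate scale for
each coordinate.

\section{Polylogarithmic Approximation in Any Dimension}
\label{sec:polylog}

In this section, we prove the following form of the theorem of Das et al.

\begin{theorem}
  \label{thm:main}
  For every fixed $d$, there is a polynomial-time
  $O(\log^d n)$-approximation algorithm for $d$-dimensional GMMN.
\end{theorem}

Call an instance \emph{$L$-bounded} if its terminals lie in $\Z^d$ and
the two terminals of each pair differ by less than $2^L$ in every
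coordinate. We give an algorithm for such instances in
Section~\ref{sec:algorithm} and show in Section~\ref{sec:length} that
its ratio is $O(L^d)$. In Section~\ref{sec:grid}, we reduce the general
case to $L=O(\log n)$.

\subsection{Main Algorithm}
\label{sec:algorithm}

Each pair $(s,t)$ of an $L$-bounded instance is treated separately. We
put one \emph{token} on $s$ and one on~$t$, and denote their current
positions by $p$ and~$q$. Then we run rounds $k=0,1,\dots,L-1$.
\begin{quote}
  \textbf{Round $k$.} For $j=1,\dots,d$ in this order, if $p_j\ne q_j$,
  then each of the two tokens whose $j$-th coordinate is an odd multiple
  of $2^k$ moves by $2^k$ along the $j$-th axis, towards the other token.
\end{quote}
The output $N$ is the union of the traces of all tokens. For example, a
coordinate that starts with the values $(5,14)$ passes through $(6,14)$
and $(8,12)$ and ends at $(8,8)$.

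By induction, if $p_j\ne q_j$ at the start of round~$k$, then both are
multiples of $2^k$, and the round turns both into multiples of
$2^{k+1}$. The tokens never pass each other: such values $p_j,q_j$
differ by at least $2^k$, and by at least $2^{k+1}$ if both tokens move.
After the last round, unequal coordinates would differ by at
least~$2^L$, which is more than they did initially. So the tokens meet,
and their traces join to a path from $s$ to $t$ that is monotone in
every coordinate. We record this.

\begin{lemma}
  \label{lem:feasible}
  The network $N$ contains an M-path for every pair.
\end{lemma}

\subsection{Bounding the Length}
\label{sec:length}

Consider a pair $(s,t)$ whose tokens have not met by the start of
round~$k$, and let $p$ and $q$ be their positions at that moment. Let
$a_j\le k$ be the number of earlier rounds that began with the tokens
differing in coordinate~$j$. We call $a=(a_1,\dots,a_d)$ the current
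\emph{type} of the two tokens. Equal coordinates stay equal, so the
rounds counted by $a_j$ are $0,\dots,a_j-1$. In these rounds, each token
moved by at most $1+2+\dots+2^{a_j-1}<2^{a_j}$ along the $j$-th axis.
This gives two properties, which we state for~$p$; they hold
symmetrically for~$q$.
\begin{enumerate}
\item[(A)] The coordinate $p_j$ is a multiple of $2^{a_j}$, and
  $|s_j-p_j|<2^{a_j}$.
\item[(B)] If $a_j<k$, then $p_j=q_j$, and so $|t_j-p_j|<2^{a_j}$ as
  well. Hence every point $x$ of every M-path from $s$ to $t$ satisfies
  $|x_j-p_j|<2^{a_j}$.
\end{enumerate}
Since $p\ne q$, we have $\max_j a_j=k$. Thus a type determines its
round, and every type lies in $\{0,\dots,L-1\}^d$.

\begin{lemma}
  \label{lem:packing}
  For each type $a$, the union of all moves made by tokens of type~$a$
  has length at most $d\cdot12^d\cdot\opt$.
\end{lemma}

\begin{pf}
  Let $k=\max_j a_j$, and let $P$ be the set of points occupied by
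  tokens of type~$a$ at the start of round~$k$. For $p\in P$, define the
  box
  \[
    B(p)=\{x\in\R^d : |x_j-p_j|<2\cdot2^{a_j}\text{ for all }j\}.
  \]
  We claim that $\|\Nopt\cap B(p)\|\ge2^k$. Take a token of type $a$
  at~$p$. Let $s$ be the terminal it came from, and let $\pi$ be an
  M-path in $\Nopt$ from $s$ to its partner~$t$. The tokens of this pair
  are still at least $2^k$ apart, so $\pi$ has an initial piece of
  length~$2^k$. Let $x$ be a point of this piece. If $a_j=k$, then
  $|x_j-p_j|\le|x_j-s_j|+|s_j-p_j|<2\cdot2^k$ by~(A). If $a_j<k$, then
  $|x_j-p_j|<2^{a_j}$ by~(B). So the piece lies in $B(p)$, as claimed.

  By~(A), $P$ is a subset of the lattice
  $2^{a_1}\Z\times\dots\times2^{a_d}\Z$. Each point of $\R^d$ therefore
  lies in at most $4^d$ of the boxes, and summing the claim over $P$
  gives
  \[
    |P|\cdot2^k\le4^d\cdot\opt.
  \]
  The trace of a token in round~$k$ has length at most $d\cdot2^k$. It
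  is determined by its starting point in $P$ and a vector in
  $\{-1,0,1\}^d$. Hence the union of these traces has length at most
  $|P|\cdot3^d\cdot d\cdot2^k\le d\cdot12^d\cdot\opt$.
\end{pf}

As there are at most $L^d$ types, we conclude that
$\|N\|\le d\cdot12^d\cdot L^d\cdot\opt$.

\subsection{Stretching the Instance onto a Grid}
\label{sec:grid}

Now let $R$ be arbitrary. Scale it so that the largest $L_1$-distance of
a pair is~$n^2$; then $\opt\ge n^2$. The $j$-th coordinates of the
terminals cut the $j$-th axis into two rays and fewer than $2n$ bounded
\emph{gaps}. Stretch each gap linearly from its length $g$ to
$\lceil g\rceil$, keeping the scale of the rays. Do this on all axes,
and translate so that one chosen terminal lands on the origin. The
resulting bijection $F$ of $\R^d$ is increasing in each coordinate, so
both $F$ and $F^{-1}$ map M-paths to M-paths. Moreover, $F$ shortens no
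segment.

The terminals of $F(R)$ lie in $\Z^d$. The two terminals of a pair
differ by less than $n^2+2n\le3n^2$ in each coordinate, so $F(R)$ is
$L$-bounded for $L=\lceil\log_2(3n^2)\rceil$.

Each gap grows by less than~1, so an M-path between two terminals grows
by less than $2dn$. The network $\Nopt$ is a union of $n$ such paths.
Since no piece of a path shrinks, the growth of the union is at most the
sum of the growths of the paths. Thus $F(R)$ has a solution of length
\[
  \|F(\Nopt)\|\le\opt+2dn^2\le(2d+1)\cdot\opt.
\]
Conversely, if $N$ is a solution to $F(R)$, then $F^{-1}(N)$ is a
solution to $R$ of length at most $\|N\|$. We have shown the following.

\begin{lemma}
  \label{lem:grid}
  GMMN reduces to $L$-bounded GMMN with $L=\lceil\log_2(3n^2)\rceil$,
  at the loss of a factor of $2d+1$ in the approximation ratio.
\end{lemma}

All steps clearly take polynomial time, so
Lemmas~\ref{lem:feasible}--\ref{lem:grid} prove Theorem~\ref{thm:main}.

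\section{Improved Analysis}
\label{sec:improved}

In this section, we save another logarithmic factor by noting that moves
from different rounds overlap.

\begin{theorem}
  \label{thm:improved}
  For every fixed $d\ge2$, the algorithm of Section~\ref{sec:polylog} is
  an $O(\log^{d-1}n)$-approximation for $d$-dimensional GMMN.
\end{theorem}

\begin{pf}
  By Lemma~\ref{lem:grid}, it suffices to show
  $\|N\|=O(L^{d-1})\cdot\opt$ for $L$-bounded instances. At most
  $\binom d2L^{d-1}$ types have two equal entries, and
  Lemma~\ref{lem:packing} pays for these.

  Every other type has a unique largest entry~$a_i$. Fix $i$ and the
  entries $a_j$ with $j\ne i$, for which there are at most $dL^{d-1}$
  choices. We treat all values $a_i>\max_{j\ne i}a_j$ together. By~(B),
  a token of such a type at position $p$ can move only along the
  line~$\ell$ through $p$ parallel to the $i$-th axis. Also by~(B), an
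  M-path $\pi\subseteq\Nopt$ for its pair lies in the tube
  \[
    U(\ell)=\{x\in\R^d : |x_j-p_j|<2^{a_j}\text{ for all }j\ne i\},
  \]
  which depends only on $\ell$. The token stays between its two
  terminals in coordinate~$i$, so its move is covered by the orthogonal
  projection of $\pi$ onto~$\ell$. Projections do not increase length.
  Hence the union of all these moves on $\ell$ has length at most
  $\|\Nopt\cap U(\ell)\|$. By~(A), each point of $\R^d$ lies in at most
  $2^{d-1}$ of the tubes. Summing over the lines gives at most
  $2^{d-1}\cdot\opt$ for each of the $dL^{d-1}$ choices.
\end{pf}

For MMN on $n$ terminals, there are fewer than $n^2$ pairs. For RSA, we
let $F$ fix the origin. A token on the origin never moves, so in
round~$k$ all other tokens satisfy~(A) with $a=(k,\dots,k)$. The proof
of Lemma~\ref{lem:packing} for this single vector $a$ then pays for the
whole round. This yields our last statement; its second part was shown
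in~\cite{dfksvw}.

\begin{corollary}
  For $n$ terminals in fixed dimension $d\ge2$, the algorithm has ratio
  $O(\log^{d-1}n)$ for MMN and ratio $O(\log n)$ for RSA.
\end{corollary}

\section{Conclusion and Open Problems}

One rounding rule gives the ratio $O(\log^{d-1}n)$ for GMMN in every
fixed dimension $d\ge2$. Once the grid is fixed, the path of a pair does
not depend on the other pairs. It is natural to ask how much can be
gained by coordinating the paths. Is there a ratio $O(\log^c n)$ in
every fixed dimension, with $c$ independent of~$d$? To our knowledge,
the question of Chepoi et al.~\cite{cnv} whether a constant ratio is
possible in the plane also remains open.

\appendix

\section*{Appendix}

\section{Running Time}

We count arithmetic operations, including rounding to integers. For
rational input, all numbers have polynomial size. Computing $F$ requires
sorting the coordinates. The $2n$ tokens then make $O(nL)=O(n\log n)$
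moves, each in constant time. We map the endpoints of each move back by
binary search among the gaps, and we merge overlapping segments by
sorting. For fixed~$d$, the total is $O(n\log^2n)$ operations. The
algorithm of Das et al.~\cite{dfksvw} takes $O(n\log^{d+1}n)$ time.

\section{A Tight Example}

\begin{observation}
  For every fixed $d\ge2$, there are arbitrarily large instances on
  which the algorithm has ratio $\Omega(\log^{d-1}n)$.
\end{observation}

\begin{pf}
  For large $m$, let $n=2^m$ and $W=n^2-(d-1)(n-1)$. Pair
  $s=(0,1,\dots,1)$ with each of the $m^{d-1}$ points
  $t=(W,2^{b_2},\dots,2^{b_d})$, where $b_j\in\{1,\dots,m\}$. To reach
  $n$ pairs, pair the origin with $(i,0,\dots,0)$ for
  $i=1,\dots,n-m^{d-1}$. The instance is integral and the largest
  distance of a pair is $n^2$. So $F$ is the identity when the chosen
  terminal is the origin.

  Consider a pair $(s,t)$. For $j\ge2$, the coordinate $p_j$ runs
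  through $1,2,4,\dots,2^{b_j}$ while $q_j$ stays fixed. After $m$
  rounds, both tokens lie on the line through $t$ parallel to the first
  axis, and they are more than $W-2n$ apart. These lines are distinct,
  so $\|N\|\ge m^{d-1}(W-2n)$. On the other hand, all pairs $(s,t)$ can
  share the segment from $s$ to $(W,1,\dots,1)$. Hence
  $\opt\le W+m^{d-1}(d-1)n+n$, and the ratio is at least
  $(1-o(1))\,m^{d-1}$.
\end{pf}

\end{document}
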